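# Generic nonexistence and instability of moving semi-gap solitons in Bragg cross-gratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytical treatment of moving solitons in the four-wave model of the Bragg cross-grating, in the case when its spectrum has only semi-gaps. Numerical work had indicated that solitons fill the semi-gaps, and that a part of them is stable. We prove that each point of a semi-gap carries at most one soliton, and that fundamental solitons fill a semi-gap *only* if the frustration parameter $k$ vanishes. For every $k\neq0$ they are absent at almost all points of a certain region. For $k=0$ they exist, but are linearly unstable at almost all points of a similar region. Both regions run along the entire small-amplitude edge of the semi-gap, and cover an arbitrarily large fraction of its width if the soliton is fast or the second grating is weak. The growth rate of the instability of fast solitons is found in an asymptotically exact form.

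## 1. Introduction

Bragg gratings (BGs) with the Kerr nonlinearity support gap solitons. In the two-wave model they are known exactly [1], and their stability is well studied [2]. Less is known when more waves are coupled, as the soliton's frequency may then lie in the gap of one pair of waves and in the continuous spectrum of another.

A basic system of this kind is the cross-grating [3,4], whose equations also describe two polarizations in a fiber BG. In terms of $u_+=(u_1,u_2)$ and $u_-=(u_3,u_4)$, they are

$$
i\partial_tu_\pm\pm\frac{i}{\sqrt2}\partial_xu_\pm+\mu u_\mp+\tau u_\pm+\frac{\partial H}{\partial\bar u_\pm}=0,\qquad 
\tau=\begin{pmatrix}-k/\sqrt2&1\\1&k/\sqrt2\end{pmatrix},\tag{1}
$$

$$
H=\tfrac12\sum_j|u_j|^4+2\sum_{j<l}|u_j|^2|u_l|^2+4\,\mathrm{Re}(\bar u_1\bar u_4u_2u_3).\tag{2}
$$

Here $\mu>0$ is the relative strength of the second grating, and $k$ is the frustration. A *soliton* is a nonzero solution $u=e^{-i\omega t}U(x-ct)$ with finite energy $\int|u|^2dx$. It is *fundamental* if $|u|^2$ has a single local maximum.

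Let $K=\sqrt{1+k^2/2}$. For $\mu<K$ there is no true bandgap. There are two semi-gaps, labelled by $s=\pm1$, which we parametrize by

$$
\sqrt2\,c=v=\tanh y,\qquad \omega=sK+\frac{\mu}{\gamma}\cos\theta,\qquad \gamma=\cosh y,\qquad 0<\theta<\pi .\tag{3}
$$

The small-amplitude edge is $\theta=0$.

Moving solitons in this case were studied by Mayteevarunyoo, Malomed, Chu and Roeksabutr [4]. They concluded from shooting computations that the semi-gaps are completely filled, for both $k=0$ and $k\ne0$. Their simulations indicated stability regions, the largest one at $k=0$. Stable families outside the true gap were also reported in multi-core BGs [5].

There are general reasons to doubt these conclusions. Solitons embedded in the continuum are usually isolated [6], and a dimension count gives codimension two for moving ones [7]. Further, a bound mode which resonates with radiation of the opposite Krein signature becomes unstable, provided that a golden-rule coefficient does not vanish [8]. This mechanism is known for birefringent fibers [9], periodic potentials [10] and BG defect modes [11], and radiative polarization instabilities of Bragg solitons were found in Ref. [12]. However, neither argument decides the issue for Eq. (1) until the relevant radiation amplitude is shown to be nonzero. Indeed, the dimension count fails at $k=0$.

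To our knowledge, this has not been done for the present model. Our aim is to do it for every fixed $k$ and $\mu<K$, in both semi-gaps. We show that the radiation is controlled by analytic functions of $(\omega,c)$, and evaluate it in the limit $|c|\to1/\sqrt2$.

## 2. Existence of the moving solitons

Fix any $\theta_1\in[\pi/2,\pi)$ and $m<1$, and assume $\theta<\theta_1$ and $\mu\le mK$. Constants implied by $\lesssim$ depend only on $\theta_1$ and $m$. We write

$$
\kappa=\sin\theta,\qquad \Lambda=K\gamma/\mu,\qquad \beta=(2+\cosh2y)^{-1}.
$$

The symmetry $x\to-x$, $u_+\leftrightarrow u_-$ reverses $y$, so estimates are needed only for $y\ge0$.

Let $\mathbf e,\mathbf f$ be real orthonormal eigenvectors of $\tau$ with eigenvalues $-sK$ and $sK$. We introduce the Lorentz variables $X=\mu\gamma(\sqrt2x-vt)$ and $T=\mu t/\gamma-vX$, and set

$$
u_\pm=\pm\sqrt{\mu\beta}\,e^{\pm y/2}(p_\pm\mathbf e+q_\pm\mathbf f)\,e^{-isKt-iT\cos\theta}.\tag{4}
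$$

With the Pauli matrices acting on the index $\pm$, Eq. (1) becomes

$$
\begin{aligned}
(i\partial_T+i\sigma_3\partial_X+\cos\theta-\sigma_1)p+gN(p)+G_p&=0,\\
(i\partial_T+i\sigma_3\partial_X+\cos\theta+d-\sigma_1)q+hN(p)+G_q&=0,
\end{aligned}\tag{5}
$$

where $d=\mathrm{diag}(d_+,d_-)$, $d_\pm=2sKe^{\pm y}/\mu$, and

$$
N_\pm=\beta\left(e^{\pm2y}|p_\pm|^2+2|p_\mp|^2\right)p_\pm,\qquad g=1+\frac1{2K^2},\qquad |h|=\frac{|k|}{2\sqrt2K^2}.\tag{6}
$$

The coefficients follow from writing $H$ as the average over $\phi$ of $\frac34(|E_1|^2+|E_2|^2)^2-\frac14(|E_1|^2-|E_2|^2)^2$, where $E=u_+e^{i\phi}+u_-e^{-i\phi}$. The remainders are cubic in $w=(p,q)$ and $\bar w$, have real coefficients, and obey $|G_{p,q}|\lesssim|w|^2|q|$. The lower components of $N$ and $G_q$ carry an additional factor $e^{-2y}$.

If $q$ is dropped, the first equation has the standard soliton [1],

$$
p^0_\pm=\sqrt{\rho/g}\;\exp\left[i\left(\beta\sinh2y\pm\tfrac12\right)\psi\right],\qquad \sqrt\rho\,e^{i\psi/2}=\kappa\,\mathrm{sech}(\kappa X-i\theta/2).\tag{7}
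$$

The odd function $\psi$ increases from $-\theta$ to $\theta$, and

$$
\psi'=\rho=2(\cos\psi-\cos\theta)=\frac{2\kappa^2}{\cosh2\kappa X+\cos\theta}.\tag{8}
$$

For $k=0$ we have $h=0$, so $(p^0,0)$ is an exact solution. This is the reduction noted in Refs. [3,4].

**(I)** *For any $k$, each point of a semi-gap carries at most one soliton, up to translation and phase. In particular, for $k=0$ the only solitons are $(p^0,0)$.*

To prove this, write the stationary equations as $w'=[M_0+M_1(X)]w$, where $M_1=O(|w|^2)$ is integrable. The constant matrix $M_0$ has eigenvalues $\pm\kappa$ and two distinct imaginary ones. By Levinson's theorem [13], such a system has a basis of solutions asymptotic to those of $w'=M_0w$. A soliton must therefore be asymptotic, as $X\to-\infty$, to a nonzero multiple of the mode $e^{\kappa X}$.

A translation and a phase shift make this multiple the same as for $p^0$. The Volterra equation with this asymptotic form is a contraction near $-\infty$ in the norm $\sup e^{-\kappa X}|w|$. It has a unique solution, which proves (I). This solution, called $w$ below, is defined whether or not it decays at $+\infty$, and depends analytically on $(\theta,y)$.

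As $\bar w(-X)$ also solves the equations, (I) implies that a soliton has a center, about which $|u|^2$ is even and at which $w$ is real up to a common phase. Conversely, if $w$ is real up to a phase at some point, reflection about that point shows that $w$ is a soliton.

Next, we need an estimate for the radiation. Consider

$$
L=i\sigma_3\partial_X+\eta+jd-\sigma_1,
$$

with either $j=1$, $|\eta|\le1$ or $j=2$, $|\eta|\le3$. The number $\zeta=\eta+2js\Lambda$ obeys $s\zeta-1\gtrsim\Lambda$. Let $\delta$ be the root of $\delta+1/\delta=2\zeta$ with $|\delta|<1$. Then $|\delta|\lesssim1/\Lambda$ and $1-|\delta|\gtrsim1$. The free waves of $L$ are $\chi_\pm e^{i\lambda_\pm X}$, with

$$
\chi_+=(1,\delta),\qquad\chi_-=(\delta,1),\qquad\lambda_\pm=\pm(\eta+jd_\pm-\delta).\tag{9}
$$

For $q=B_+\chi_++B_-\chi_-$, the equation $Lq=f$ reads

$$
\pm(1-\delta^2)\left(iB_\pm'+\lambda_\pm B_\pm\right)=\chi_\pm\cdot f.\tag{10}
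$$

If $f=(f_1,e^{-2y}f_2)$, the solution which vanishes at $-\infty$ obeys

$$
|q(X)|\lesssim\frac1\Lambda\int_{-\infty}^X\sum_{l=1,2}\left(|f_l|+|f_l'|\right)dX'.\tag{11}
$$

For $B_+$, this follows from one integration by parts, as $|\lambda_+|\ge s\zeta-1\gtrsim\Lambda$. The source of $B_-$ is $\delta f_1+e^{-2y}f_2$, whose first term is already small enough. For the second, note that $e^{-2y}=d_-/d_+$ and $|d_+|\ge2\Lambda$. If $|d_-|\le8$, this suffices. Otherwise $|\lambda_-|\ge|d_-|/2$, and we integrate by parts again.

By Gronwall's inequality, Eq. (11) remains valid if the equation contains a further term bounded by $P(X)|q|$, with $\int P\,dX\lesssim1$.

The main result on existence concerns the connected region

$$
\theta<\theta_1,\qquad \varepsilon\equiv\frac{|h|\theta}{\Lambda}=\frac{\mu|k|\,\theta\sqrt{1-2c^2}}{2\sqrt2K^3}<\varepsilon_0 .\tag{12}
$$

**(II)** *There is $\varepsilon_0(\theta_1,m)>0$ such that, for every $k\ne0$ and $\mu\le mK$, the points of region (12) which carry a fundamental soliton lie in the zero set of a nontrivial real-analytic function. They therefore form a nowhere dense set of zero area. For $\theta$ in a compact subinterval of $(0,\theta_1)$, there are no such points if $|c|$ is close enough to $1/\sqrt2$.*

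The region always contains a strip along the whole edge $\theta=0$. It contains *all* points with $\theta<\theta_1$ if $|k|$ is small, if $|k|$ is large, or if $\mu/K$ is small.

For the proof, set $\xi=\kappa X$ and $p_\pm=\kappa(\Phi\pm\kappa\Psi)$. Then

$$
i\Phi_\xi=-(1+\cos\theta)\Psi+\dots,\qquad i\Psi_\xi=\frac{\Phi}{1+\cos\theta}+\dots,\tag{13}
$$

where the dots are cubic in $Z=(\Phi,\Psi)$ and $q/\kappa$, with uniformly bounded coefficients. The linear part has eigenvalues $\pm1$, and the counterpart $Z^0$ of $p^0$ obeys $|Z^0|\lesssim e^{-|\xi|}$.

Consider $\xi\le1$. As long as $|Z-Z^0|+|q|/\kappa\le e^\xi$, we have $|p|+|p'|\lesssim\kappa e^\xi$. Equation (11) with $f=-hN(p)$ then gives $|q|\lesssim\varepsilon\kappa e^{3\xi}$. Hence $Y=e^{-\xi}|Z-Z^0|$ satisfies $Y\lesssim\int_{-\infty}^\xi e^{2\xi'}(Y+\varepsilon)\,d\xi'$. For small $\varepsilon_0$, Gronwall's inequality improves the assumed bound, and by continuity

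$$
|Z-Z^0|+|Z_\xi-Z^0_\xi|+|q|/\kappa\lesssim\varepsilon e^\xi\qquad(\xi\le1).\tag{14}
$$

For $Z^0$ one has $\mathrm{Im}(\bar\Phi\Psi)=g^{-1}\sinh2\xi/(\cosh2\xi+\cos\theta)^2$. By Eq. (14), the actual function $\mathrm{Im}(\bar\Phi\Psi)$ has exactly one zero $\xi_0=O(\varepsilon)$ in $[-1,1]$, and it is simple. Consequently,

$$
\Delta(\theta,y)=\sum_{j<l}\left[\mathrm{Im}(\bar w_jw_l)\right]^2\Big|_{\xi=\xi_0}
$$

is real-analytic throughout region (12).

Equation (14) also shows that $|u|^2$ has a local maximum in $|\xi|<1$. For a fundamental soliton this maximum is the center. There $w$ is real up to a phase, so the center is $\xi_0$, and $\Delta=0$. It remains to prove that $\Delta\ne0$ for large $y$.

Suppose that $\Delta=0$ along a sequence with $y\to\infty$ and $\theta$ converging in $(0,\theta_1)$. Then $w$ is a soliton centered at $\xi_0$, and $\varepsilon\to0$. By Eq. (14) and reflection, $w\to(p^0,0)$ with a uniform exponential bound on the whole axis. As $q$ vanishes at both infinities, Eq. (10) yields the solvability condition

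$$
\int e^{-i\lambda_-X}\chi_-\cdot\left[hN(p)+G_q\right]dX=0.\tag{15}
$$

Divide it by $\delta$, which is of exact order $e^{-y}$. The lower components are $O(e^{-2y})$ and drop out, $G_q\to0$, and $\lambda_-\to-\cos\theta$. Writing $\hat f=\int e^{iX\cos\theta}f\,dX$, we obtain $h\hat N_+(p^0)=0$ in the limit.

This integral can be evaluated. The limiting soliton obeys

$$
-ip_-'+p_-\cos\theta=p_+,\qquad gN_+=p_--ip_+'-p_+\cos\theta .
$$

The first equation gives $\hat p_+=0$, and then the second gives $g\hat N_+=\hat p_-$. Since $\beta\sinh2y\to1$, Eq. (7) reduces to $p_-=g^{-1/2}\kappa\,\mathrm{sech}(\kappa X-i\theta/2)$. Hence

$$
\hat N_+(p^0)=\pi g^{-3/2}\,e^{-(\theta/2)\cot\theta}\,\mathrm{sech}\left(\tfrac\pi2\cot\theta\right)\ne0 .\tag{16}
$$

As $h\neq0$, this is a contradiction, which proves (II).

## 3. Instability of the moving solitons

We now turn to $k=0$, when the solitons do fill the semi-gaps. In this case $g=3/2$ and $1/\Lambda=\mu\sqrt{1-2c^2}$.

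**(III)** *There is $\varepsilon_1(\theta_1,m)>0$ with the following property. For every $\mu\le m$, in the region $\theta<\theta_1$, $\mu\theta\sqrt{1-2c^2}<\varepsilon_1$ of either semi-gap, there is a real-analytic function $\Gamma\ge0$ which is not identically zero. Wherever $\Gamma>0$, the linearization of Eq. (1) has a localized solution growing as $e^{\Gamma t}$. Thus the solitons are linearly unstable, except possibly on a nowhere dense set of zero area. Moreover, $\Gamma\lesssim(\theta/\Lambda)^3$, and, for fixed $\mu$ and $\theta$,*

$$
\Gamma=\frac{\mu^3}{128}\left(1-2c^2\right)^{3/2}\left[\,|I(\theta)|^2+o(1)\right]\qquad\text{as }|c|\to1/\sqrt2,\tag{17}
$$

*where $I(\theta)$ is given by Eq. (24).*

Perturbations of $q$ decouple from those of $p$. They obey $(i\partial_T+\cos\theta+d-D)q=W\bar q$, where $D=-i\sigma_3\partial_X+\sigma_1-V$ and, with $p=p^0$,

$$
V=\frac{2\beta\rho}3\begin{pmatrix}1+e^{2y}&e^{i\psi}\\e^{-i\psi}&1+e^{-2y}\end{pmatrix},\qquad
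W=\frac\beta2\begin{pmatrix}e^{2y}p_+^2&2p_+p_-\\2p_+p_-&e^{-2y}p_-^2\end{pmatrix}.\tag{18}
$$

We substitute $q=a(X)e^{i\varphi}+b(X)e^{-i\bar\varphi}$, with $\varphi=2s\Lambda(T+vX)-(z-\cos\theta)T$. This gives

$$
(z-D)a=W\bar b,\qquad (L+V)b=W\bar a,\tag{19}
$$

where $L$ has $j=2$ and $\eta=2\cos\theta-\bar z$. We seek a solution with $\mathrm{Im}\,z>0$, in which $a$ is close to a bound state of $D$ and $b$ is the radiation emitted by it.

The first step is to find the bound state. The self-adjoint operator $D$ has the essential spectrum $|z|\ge1$. For $z=\cos\vartheta$, $0<\vartheta<\pi$, the solution of $Da=za$ which decays at $-\infty$ has zero flux $|a_+|^2-|a_-|^2$. It can therefore be written as $a_\pm=R\exp[i(\frac23\beta\psi\sinh2y\pm\frac12\alpha)]$, where the Prüfer angle obeys

$$
\alpha'=2(z-\cos\alpha)+\tfrac43\rho\left[1-\beta+\beta\cos(\alpha-\psi)\right],\qquad\alpha(-\infty)=-\vartheta .\tag{20}
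$$

The bracket lies between $1/3$ and $1$. The comparison principle applies from $X=-\infty$, because the equilibrium $-\vartheta$ is attracting. It shows that $\alpha>-\vartheta$, and that $\alpha(0)$ increases with $z$. By reflection, $z$ is an eigenvalue precisely when $\alpha(0)$ is a multiple of $\pi$.

For $\vartheta=4\theta/5$, the function $4\psi/5$ is a strict supersolution of Eq. (20). Indeed, the inequality $\sin(4t/5)\ge\frac45\sin t$ on $[0,\pi]$ gives $2[\cos(4\psi/5)-\cos(4\theta/5)]\ge\frac{16}{25}\rho$, and $\frac43-\frac{16}{25}<\frac45$. Thus $\alpha(0)<0$ for this $\vartheta$.

On the other hand, integration of Eq. (20) gives

$$
\alpha(0)\ge-\vartheta-\vartheta^2/\theta+\tfrac49\int_{-1/\theta}^0\rho\,dX.
$$

The integral is $\gtrsim\theta$, so $\alpha(0)>0$ if $\vartheta/\theta$ is small. Hence there is a simple eigenvalue $z_0=\cos\vartheta_0$ with $\alpha(0)=0$, and

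$$
z_0>\cos(4\theta/5),\qquad 1-z_0\gtrsim\theta^2.\tag{21}
$$

For this eigenvalue, $\alpha$ is odd and $R$ is even. Also, $-\vartheta_0<\alpha<0$ for $X<0$. The reason is that the right-hand side of Eq. (20) at $\alpha=0$ increases with $X$ on this half-axis, so after an earlier zero $\alpha$ could not return to $0$.

In the variables $\alpha/\theta$, $\vartheta/\theta$ and $\theta X$, Eq. (20) extends continuously to the compact set $0\le\theta\le\theta_1$, $0\le\beta\le1/3$. The solutions just found are uniformly bounded in these variables, and $\vartheta_0/\theta$ stays away from zero. A small fixed change of $\vartheta/\theta$ therefore leaves $|\alpha(0)|<\theta<\pi$. It follows that the rest of the spectrum of $D$ is at least $2r$ away from $z_0$, where $r=r_0\theta^2$ and $r_0$ is a small constant.

The second step is to solve for $b$, for given $a\in H^1$ and $|z-z_0|\le r$. We impose outgoing conditions: there is no wave $\chi_+$ at $-\infty$, and no wave $\chi_-$ at $+\infty$. The matrices $V$, $W$ and $W'$ are $\lesssim\theta^2e^{-2\kappa|X|}$, and the lower row of $W$ carries the factor $e^{-2y}$. If $\eta$ is within a small multiple of $\theta$ of its real range, the free waves grow no faster than $e^{\kappa|X|/4}$. The derivation of Eq. (11) then applies to the Volterra equation, with this weight inserted.

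To the solution of that equation we add a multiple of the homogeneous solution which starts as $\chi_-e^{i\lambda_-X}$ at $-\infty$. Let $\mathcal T$ be the coefficient of the same wave in the homogeneous solution at $+\infty$. For real $\eta$, conservation of the flux $(1-\delta^2)(|B_+|^2-|B_-|^2)$ gives $|\mathcal T|\ge1$. Since $\mathcal T$ is bounded and analytic in $\eta$, Cauchy's estimate gives $|\mathcal T|\ge1/2$ in the disc $|z-z_0|\le r$, if $r_0$ is small.

The incoming wave can thus be cancelled, and the outgoing solution defines an operator $F(z)a=W\bar b$, linear in $a$ and holomorphic in $z$. We have

$$
|b|\lesssim\frac{\theta^{3/2}}{\Lambda}e^{\kappa|X|/4}\|a\|_{H^1},\qquad \|F(z)a\|_{L^2}\lesssim\frac{\theta^3}{\Lambda}\|a\|_{H^1}.\tag{22}
$$

Equations (19) now reduce to $[D+F(z)]a=za$. On the circle $|\ell-z_0|=r/2$, we have $\|F(z)(D-\ell)^{-1}\|\lesssim\theta/\Lambda<\varepsilon_1$. For small $\varepsilon_1$, the operator $D+F(z)$ therefore has exactly one eigenvalue $\ell(z)$ inside this circle. It is simple and holomorphic in $z$.

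By Rouché's theorem, the equation $z=\ell(z)$ has a single, simple root $z_*$ in the disc. The potentials, and hence the Volterra solutions, are analytic in $(\theta,y)$ in the weighted norms used above. By the implicit-function theorem, so is $z_*$. We normalize the eigenfunction by $\|a\|_{L^2}=1$; its equation then gives $\|a\|_{H^1}\lesssim1$.

The third step is to determine the sign of $\mathrm{Im}\,z_*=\mathrm{Im}\langle a,F(z_*)a\rangle$. By Eq. (22) and Cauchy's estimate, replacing $F(z_*)$ by $F(\mathrm{Re}\,z_*)$ causes an error $O(\theta/\Lambda)|\mathrm{Im}\,z_*|$. For real $z$, the symmetry of $W$ gives $\langle a,Fa\rangle=\int\bar b\cdot(L+V)b\,dX$, whose imaginary part is half the outgoing flux. Therefore

$$
\left[1+O(\theta/\Lambda)\right]\mathrm{Im}\,z_*=\tfrac12(1-\delta^2)\left[\,|B_+(+\infty)|^2+|B_-(-\infty)|^2\right],\tag{23}
$$

where $\delta$ and the amplitudes $B_\pm$ of $b$ are taken at $z=\mathrm{Re}\,z_*$. Together with Eq. (22), this yields $0\le\mathrm{Im}\,z_*\lesssim\theta^3/\Lambda^2$.

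Suppose $\mathrm{Im}\,z_*>0$. Then $b$ decays at the rate $\mathrm{Im}(\eta-\delta)\ge\mathrm{Im}\,z_*$, and $a$ decays at a rate $\gtrsim\theta$, which also exceeds $\mathrm{Im}\,z_*$. Since $|e^{i\varphi}|=\exp[(\mu t/\gamma-vX)\,\mathrm{Im}\,z_*]$ and $|v|<1$, the perturbation is localized at fixed laboratory time. It grows at the rate $\Gamma=\Lambda^{-1}\mathrm{Im}\,z_*$.

The fourth step is the limit $y\to\infty$, at fixed $\mu$ and $\theta$. Then $e^{-2y}=O(\Lambda^{-2})$, $|\delta|\sim1/(8\Lambda)$ and $b=O(1/\Lambda)$, while

$$
V\to\mathrm{diag}\left(\tfrac43\rho,0\right),\qquad W\to\mathrm{diag}\left(\tfrac23\rho e^{3i\psi},0\right).
$$

Since $F\to0$, the function $a$ converges in $H^1$, after a choice of phase, to the bound state for $\beta=0$.

In Eq. (10) the source is now $f=W\bar a-Vb$, and $\chi_-\cdot f=\delta\,(W\bar a)_++O(\Lambda^{-2})$ in $L^1$. Hence $|B_-(-\infty)|=|\delta|\,[\,|I|+o(1)]$, where

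$$
I(\theta)=\frac23\int\rho R\,\exp\left\{i\left[(2\cos\theta-z_0)X+\tfrac73\psi-\tfrac12\alpha\right]\right\}dX.\tag{24}
$$

Here $z_0$ and $\alpha$ are taken at $\beta=0$, $R'=-R\sin\alpha$, and $2\int R^2dX=1$.

The other amplitude obeys $iB_+'+(\lambda_++V_{++})B_+=(W\bar a)_++O(\Lambda^{-2})$, again in $L^1$. The term $V_{++}$ is removed by a phase factor, and the source $(W\bar a)_+$ converges in $L^1$ together with its derivative. Integration by parts and the Riemann–Lebesgue lemma then give $|B_+(+\infty)|=o(1/\Lambda)$. Substitution into Eq. (23) proves Eq. (17).

Lastly, we show that $I$ is not identically zero. At $\theta=\pi/3$ we have $z_0<1=2\cos\theta$. At $\theta=3\pi/7$, Eq. (21) gives $z_0>\cos(12\pi/35)>0.47>2\cos\theta$. Hence $z_0=2\cos\theta$ at some $\theta_*\in(\pi/3,3\pi/7)$, and there the term linear in $X$ drops out of Eq. (24).

For $X>0$ we have $0<\alpha<\vartheta_0$. Thus $R$ decreases, and Eq. (20) gives $\alpha'\le\frac43\rho$, that is, $\alpha\le\frac43\psi$. The remaining phase therefore obeys $0\le\frac73\psi-\frac12\alpha\le\frac73\psi<\pi$. Using parity and $\rho\,dX=d\psi$, we find

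$$
I(\theta_*)\ge\frac43\int_0^{\theta_*}R\cos\frac{7\psi}3\,d\psi=-\frac47\int_0^{\theta_*}\frac{dR}{d\psi}\sin\frac{7\psi}3\,d\psi>0 .
$$

By Eq. (17), $\Gamma>0$ for $\theta=\theta_*$ and large $y$. As $\Gamma$ is analytic in a connected region, this completes the proof of (III).

## 4. Conclusion

We have shown that the moving semi-gap soliton of the cross-grating is unique whenever it exists, and that fundamental solitons fill a semi-gap if and only if $k=0$. Any nonzero frustration removes them from almost all of region (12). At zero frustration, almost all solitons in the region of statement (III) are linearly unstable against the orthogonal polarization. In particular, for every $k$ and $\mu<K$, a strip along the small-amplitude edge contains no open set of linearly stable fundamental solitons. This is in contrast with the numerical picture of Ref. [4].

The estimates suggest why these effects are hard to see in computations. By Eq. (14), a shooting trajectory stays close to the two-wave soliton through its core. The integral (16) is exponentially small as $\theta\to0$, and the growth rate is at most cubic in $\mu\theta\sqrt{1-2c^2}$. It is thus plausible, though not proved here, that the robust pulses of Ref. [4] are long-lived radiating states.

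The constants $\varepsilon_0$ and $\varepsilon_1$ were not evaluated, so statements (II) and (III) may leave out slow large-amplitude solitons in gratings of comparable strength, and they do not reach the edge $\theta=\pi$. We have not determined whether the exceptional sets are empty, or whether multi-humped solitons exist for $k\neq0$. The nonlinear stage of the instability and collisions were not considered.
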